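\documentclass[11pt, letterpaper, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks[1]

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rvM}{\mathsf{M}}
\newcommand{\rvP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\psum}{\sideset{}{'}\sum}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Kelvin's Problem in Higher Codimension:\\ Asymptotic Optimality of Poisson--Voronoi Foams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how small the set where $k+1$ cells meet can be in a partition of $\bbR^n$ into bounded cells. For Voronoi partitions of unit mean squared error and $k=o(\sqrt n)$, its least $(n-k)$-volume density is $(1+o(1))\,n^k/\sqrt{k+1}$, the value for random sites. For fixed $k$, the same constants are optimal among nearly round cells of unit radius, convex or not, when every codimension up to $k$ is charged. For cells of unit radius with no roundness assumption, we determine the minimum to within a factor $\sqrt{\rme}+o(1)$.
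\end{abstract}

\section{Introduction}

A foam divides space into cells. Two cells meet along a wall, three along a junction of codimension two, and in general $k+1$ cells meet along a set of codimension $k$. Let $D_k$ be the $(n-k)$-dimensional volume of this set per unit volume of $\bbR^n$. Kelvin~\cite{Kelvin} asked for the least value of $D_1$ when the size of the cells is prescribed. If every cell fits in a unit ball, the isoperimetric inequality gives
\begin{equation}
D_1\ge \frac n2 . \label{eqn:iso}
\end{equation}
This ignores the fact that the cells must fit together. For cells of equal volume, the planar problem was solved by Hales~\cite{Hales}. In three dimensions, Weaire and Phelan~\cite{WP} improved on Kelvin's candidate, and the optimum is unknown.

There has been much recent progress on walls. Hales and Song~\cite{HS} and Cesaroni and Novaga~\cite{CN} proved that the truncated octahedron has the least surface area among three-dimensional parallelohedra of a given volume. Novaga and Song~\cite{NS} studied the asymptotics of this problem in high dimensions, using the Gaussian multi-bubble theorem of Milman and Neeman~\cite{MN}.

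Less is known about junctions. Lebesgue's covering theorem~\cite{HW} says that bounded cells cannot avoid them. Applying it in $k$-dimensional sections and using Crofton's formula gives, for cells that fit in unit balls,
\begin{equation}
D_k\ge c_k\,n^{k/2} \label{eqn:crofton}
\end{equation}
with $c_k>0$. If the cells are convex, the isoperimetric inequalities for intrinsic volumes~\cite{Schneider} do better. For example, the exterior angles at a triple junction add up to $\pi$, and this gives $D_2\ge n(n-1)/\pi$. On the other side, the Voronoi cells of a Poisson process with an average of one site per unit ball have
\begin{equation}
D_k=(1+o(1))\,\frac{n^k}{\sqrt{k+1}} \label{eqn:pv}
\end{equation}
for fixed $k$. This follows from an exact formula due to Miles; see~\cite{Moller} and~\cite[Theorem~10.2.4]{SW}.

Thus the classical bounds miss \eqref{eqn:pv} by a power of $n$ in general, and by a constant factor for convex cells. The multi-bubble theorem concerns only codimension one, and we know of no earlier sharp asymptotic result for any $k\ge2$. In this paper we show that the exponent in \eqref{eqn:pv} is the true one. We also show that its constant is optimal among Voronoi partitions and, in a sense made precise below, among partitions into nearly round cells. The proof rests on an identity that links consecutive codimensions. It becomes sharp once we show that the centers of cells that meet are, for the most part, at most $\sqrt2+o(1)$ apart.

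\section{Problem Setup and Definitions}

Let $\Lambda\subset\bbR^n$ be a lattice that acts freely, with finitely many orbits, on an index set $\calI$. Let $f_i:\bbR^n\to\bbR$, $i\in\calI$, be smooth functions with $f_{i+v}(y)=f_i(y-v)$ for $v\in\Lambda$, and with $f_i(y)\to-\infty$ as $|y|\to\infty$. The \emph{cells} are the compact sets
\begin{equation}
E_i:=\big\{y: f_i(y)=\max\nolimits_j f_j(y)\big\}.
\end{equation}
Indices with empty cells are discarded. We call this partition a \emph{foam} if, at every point $y$, the gradients $\nabla f_i(y)$ of the maximal functions are affinely independent. This says that the cells meet in the generic way. They may be curved, non-convex and disconnected, and the period $\Lambda$ is arbitrary.

For a finite set $I\subset\calI$, let $F_I:=\bigcap_{i\in I}E_i$. We write $\sum'$ for a sum over one representative of each $\Lambda$-orbit, divided by the covolume of $\Lambda$. The \emph{junction density} of codimension $k$ is
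\begin{equation}
D_k:=\psum_{|I|=k+1}\calH^{n-k}(F_I),\qquad 0\le k\le n,
\end{equation}
where $\calH^{n-k}$ is Hausdorff measure. In particular, $D_0=1$.

A foam has \emph{radius one} if each $E_i$ lies in a closed unit ball. We choose the centers $x_i$ of these balls so that $x_{i+v}=x_i+v$. Let $\omega_n$ be the volume of the unit ball. The \emph{covering density} $\theta$ is $\omega_n$ times the number of cells per unit volume. A sequence of foams of radius one, one in each dimension, is \emph{nearly round} if $\log\theta=o(n)$. Equivalently, a ball whose volume is the mean cell volume has radius $1-o(1)$.

A \emph{Voronoi foam} is a foam with $f_i(y)=-|y-x_i|^2$. Its \emph{mean squared error} $\rvM$ is the average over space of $\min_i|y-x_i|^2$. Finally, we put $(n)_k:=n(n-1)\cdots(n-k+1)$ and
\begin{equation}
\alpha_{n,k}:=\frac{2}{(n+1)(n+2)}\sum_{j=k}^n\frac{(n+1-j)\,j}{j+1}. \label{eqn:alpha}
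\end{equation}
Logarithms are natural, and all asymptotic statements are for $n\to\infty$.

\section{Main Results and Remarks}

Our first result concerns nearly round foams.

\begin{theorem}\label{thm:round}
Fix $k\ge1$.
\begin{enumerate}
\item[(a)] Every nearly round sequence of foams with $D_j=o(n^{j+1})$ for $1\le j<k$ satisfies
\begin{equation}
D_k\ge(1-o(1))\,\frac{n^k}{\sqrt{k+1}}. \label{eqn:main}
\end{equation}
\item[(b)] There are Voronoi foams of radius one with $\theta\le2n^2$ and $D_j=(1+o(1))\,n^j/\sqrt{j+1}$ for all $1\le j\le k$.
\end{enumerate}
Consequently, let $c_1,\ldots,c_k>0$, and let $\theta_n\ge2n^2$ satisfy $\log\theta_n=o(n)$. Then
\begin{equation}
\lim_{n\to\infty}\ \inf\ \sum_{j=1}^k c_j\frac{D_j}{n^j}=\sum_{j=1}^k\frac{c_j}{\sqrt{j+1}}, \label{eqn:energy}
\end{equation}
where the infimum is over all foams in $\bbR^n$ of radius one with $\theta\le\theta_n$.
\end{theorem}

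The second result assumes neither roundness nor any bound in the other codimensions.

\begin{theorem}\label{thm:all}
Let $1\le k\le n$.
\begin{enumerate}
\item[(a)] Every foam of radius one satisfies
\begin{equation}
D_k\ge\Big(1+\frac1k\Big)^{-k/2}\frac{(n)_k}{\sqrt{k+1}}. \label{eqn:all}
\end{equation}
\item[(b)] Every Voronoi foam satisfies
\begin{equation}
D_k\,\rvM^{k/2}\ge\alpha_{n,k}^{k/2}\,\frac{(n)_k}{\sqrt{k+1}}. \label{eqn:vor}
\end{equation}
\item[(c)] Let $k=o(\sqrt n)$. The infimum of $D_k\rvM^{k/2}$ over Voronoi foams is $(1+o(1))\,n^k/\sqrt{k+1}$. The infimum of $D_k$ over all foams of radius one lies between $\rme^{-1/2}-o(1)$ and $1+o(1)$ times $n^k/\sqrt{k+1}$.
\end{enumerate}
\end{theorem}

Some comments are in order.

\begin{enumerate}
\item Kelvin's problem is usually stated for cells of unit volume. For $k\ge2$, a volume constraint alone forces nothing, because concentric shells of unit volume fill space without a triple point. This is why we control the radius or the mean squared error. If the cells have mean volume one and radius $(1+o(1))\,\omega_n^{-1/n}$, then the optimal density in Theorem~\ref{thm:round} becomes $(1+o(1))\,(2\pi\rme n)^{k/2}/\sqrt{k+1}$.

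\item For $k=1$, Theorem~\ref{thm:round} improves \eqref{eqn:iso} by a factor $\sqrt2$. The closest earlier work that we know is~\cite{NS}, and we claim no novelty for this case of the theorem. The content of Theorem~\ref{thm:round} is the range $k\ge2$. Our proof does not use the multi-bubble theorem, but Lemma~\ref{lem:far} shares with~\cite{NS} the device of averaging over the center of a Gaussian weight.

\item The first step of our flux identity (Lemma~\ref{lem:flux}) is a paired calibration in the sense of Lawlor and Morgan~\cite{LM}. For Voronoi foams and constant weights, the identity reduces to a known formula for the products of the volumes of dual Voronoi and Delaunay faces; see Edelsbrunner and Nikitenko~\cite{EN}. We need it for curved cells and with variable weights. The weights are what remove the factor $(1+1/k)^{-k/2}$ from \eqref{eqn:all}.

\item Inequality \eqref{eqn:vor} is also accurate in low dimensions. For $n=2$ and $k=1$ it reads $D_1\sqrt{\rvM}\ge\sqrt5/3$, with equality for the hexagonal lattice. For $n=3$ and $k=1$ it reads $D_1\sqrt{\rvM}\ge3\sqrt{43/240}\approx1.270$, while the body-centered cubic lattice gives about $1.290$. The number $\alpha_{n,1}/2$ is the mean squared distance from a point of a regular simplex of unit edge to its nearest vertex. This quantity also underlies the conjectured quantizer bound of Conway and Sloane~\cite{CS}, which we do not use.

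\item We do not determine the exact constant for an individual $D_k$ over all foams of radius one. There, a factor $(1+1/k)^{k/2}<\sqrt{\rme}$ remains between our bounds. We also do not know whether the hypothesis on $D_1,\ldots,D_{k-1}$ in Theorem~\ref{thm:round}(a) can be dropped. Non-generic partitions, in which more than $k+1$ cells meet along a set of codimension $k$, are not covered.
\end{enumerate}

\section{Proofs of Theorems~\ref{thm:round} and~\ref{thm:all}}

We prove the lower bounds first and then give the matching construction. The proof of \eqref{eqn:vor} is in Appendix~\ref{app:vor}.

\subsection{The Volume Of A Simplex}

For points $p_0,\ldots,p_k\in\bbR^n$, define the $k$-vector
\begin{equation}
[p_0,\ldots,p_k]:=(p_1-p_0)\wedge\cdots\wedge(p_k-p_0),
\end{equation}
with $[p_0]:=1$. It is alternating in the points, and its norm is $k!$ times the volume of their convex hull. For any $y\in\bbR^n$,
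\begin{equation}
\sum_{l=0}^k[p_0,\ldots,p_{l-1},y,p_{l+1},\ldots,p_k]=[p_0,\ldots,p_k]. \label{eqn:replace}
\end{equation}
Indeed, after a translation we may take $y=0$. The $l$th summand is then $(-1)^l\bigwedge_{m\ne l}p_m$, and these are the terms in the expansion of the right-hand side.

For $k\ge1$, let $L$ be the mean of the $\binom{k+1}2$ squared distances between the points, and let $\bar p$ be their centroid. Then $\sum_l|p_l-\bar p|^2=kL/2$. The centroid minimizes the sum of squared distances. So if the points lie in a ball of radius $r$, then
\begin{equation}
\frac L2\le\frac{k+1}{k}\,r^2. \label{eqn:ball}
\end{equation}
Now consider the linear map $a\mapsto\sum_la_lp_l$ on the hyperplane $\{\sum_la_l=0\}\subset\bbR^{k+1}$. Its $k$ squared singular values add up to $kL/2$. It sends the bracket of the standard basis vectors, which has norm $\sqrt{k+1}$, to $[p_0,\ldots,p_k]$. The inequality of arithmetic and geometric means therefore gives
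\begin{equation}
\big|[p_0,\ldots,p_k]\big|\le\sqrt{k+1}\,\Big(\frac L2\Big)^{k/2}. \label{eqn:volume}
\end{equation}

\subsection{The Flux Identity}

Fix a foam and points $x_i$ with $x_{i+v}=x_i+v$. Let $I=(i_0,\ldots,i_k)$, let $y\in F_I$, and let $J\supset I$ be the set of all indices that are maximal at $y$. By the definition of a foam, the differences $f_j-f_{i_0}$, $j\in J\setminus\{i_0\}$, form part of a coordinate system near $y$. In this system, $F_I$ is the set where the coordinates indexed by $I$ vanish and those indexed by $J\setminus I$ are non-positive. Hence $F_I$ is a compact $(n-k)$-dimensional manifold with corners, and its boundary faces are the sets $F_{I\cup\{j\}}$. On $F_I$, define
\begin{equation}
\nu_I:=\frac{[\nabla f_{i_0},\ldots,\nabla f_{i_k}]}{\big|[\nabla f_{i_0},\ldots,\nabla f_{i_k}]\big|},\qquad \xi_I:=[x_{i_0},\ldots,x_{i_k}].
\end{equation}
Thus $\nu_I$ is a unit normal $k$-vector of $F_I$. For $j\in I$, let $\xi_I^{j}(y)$ be the bracket obtained from $\xi_I$ by replacing $x_j$ with $y$. The inner products $\langle\nu_I,\xi_I\rangle$ and $\langle\nu_I,\xi_I^j\rangle$ do not depend on the ordering of $I$.

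\begin{lemma}\label{lem:flux}
Let $0\le k<n$. Let $\chi_I$, $|I|=k+1$, be smooth functions with $\chi_{I+v}(y)=\chi_I(y-v)$. Then
\begin{equation}
\psum_{|I|=k+1}\int_{F_I}\Big((n-k)\,\chi_I\langle\nu_I,\xi_I\rangle+R_I\Big)
=\psum_{|J|=k+2}\int_{F_J}\sum_{j\in J}\chi_{J\setminus\{j\}}\langle\nu_J,\xi_J^j\rangle, \label{eqn:flux}
\end{equation}
where the integrals are with respect to Hausdorff measure and
\begin{equation}
R_I:=\big\langle\nu_I\wedge\nabla\chi_I,\ \xi_I\wedge(y-x_{i_0})\big\rangle. \label{eqn:R}
\end{equation}
\end{lemma}

\begin{proof}
Identify $n$-vectors with real numbers by the determinant. Orient $F_I$ by the unit tangent $(n-k)$-vector $\tau$ with $\nu_I\wedge\tau=1$. Define a constant $(n-k)$-form $\phi$ and an $(n-k-1)$-form $\eta$ by
\begin{equation}
\phi(w):=\xi_I\wedge w,\qquad \eta(w'):=\xi_I\wedge(y-x_{i_0})\wedge w'.
\end{equation}
Then $\phi(\tau)=\langle\nu_I,\xi_I\rangle$. The form $\eta$ is the contraction of $\phi$ with the radial field $y-x_{i_0}$, so $\rmd\eta=(n-k)\phi$.

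If $m$ is a unit tangent vector of $F_I$ and $\tau=m\wedge\tau'$ with $\tau'$ orthogonal to $m$, then $\nu_I\wedge m\wedge\tau'=1$. Hence
\begin{equation}
\eta(\tau')=\big\langle\nu_I\wedge m,\ \xi_I\wedge(y-x_{i_0})\big\rangle. \label{eqn:eta}
\end{equation}
Taking $m$ along the tangential gradient of $\chi_I$ shows that $(\rmd\chi_I\wedge\eta)(\tau)=R_I$. So the integral of $\rmd(\chi_I\eta)$ over $F_I$ is the term of $I$ on the left of \eqref{eqn:flux}.

Now let $J=(i_0,\ldots,i_k,j)$. The outer conormal $m$ of $F_I$ along $F_J$ is the normalized tangential part of $\nabla(f_j-f_{i_0})$. Therefore $\nu_I\wedge m=\nu_J$. Also, $\xi_I\wedge(y-x_{i_0})=\xi_J^j$. By \eqref{eqn:eta} and Stokes' theorem for manifolds with corners~\cite[Theorem~16.25]{Lee},
\begin{equation}
\int_{F_I}\rmd(\chi_I\eta)=\sum_{j\notin I}\int_{F_{I\cup\{j\}}}\chi_I\,\big\langle\nu_{I\cup\{j\}},\xi^j_{I\cup\{j\}}\big\rangle.
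\end{equation}
Summing over the orbits of $I$ and grouping the terms by $J=I\cup\{j\}$ gives \eqref{eqn:flux}.
\end{proof}

For a continuous $\Lambda$-periodic function $\chi$, define the \emph{flux}
\begin{equation}
A_k(\chi):=\psum_{|I|=k+1}\int_{F_I}\chi\,\langle\nu_I,\xi_I\rangle.
\end{equation}
Note that $A_0(\chi)$ is the mean of $\chi$. Suppose that $\chi$ is smooth, and take $\chi_I=\chi$ for every $I$. By \eqref{eqn:replace}, the right-hand side of \eqref{eqn:flux} is then $A_{k+1}(\chi)$. For $\chi=1$ we get $A_{k+1}(1)=(n-k)A_k(1)$, and so
\begin{equation}
A_k(1)=(n)_k. \label{eqn:total}
\end{equation}

\subsection{A Bound For Every Foam Of Radius One}

Suppose that the foam has radius one. If $y\in F_I$, then all the centers $x_i$, $i\in I$, lie in the unit ball about $y$. By \eqref{eqn:ball} and \eqref{eqn:volume},
\begin{equation}
|\xi_I|\le\sqrt{k+1}\,\Big(1+\frac1k\Big)^{k/2}\le\sqrt{\rme(k+1)}. \label{eqn:crude}
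\end{equation}
Since $\langle\nu_I,\xi_I\rangle\le|\xi_I|$, combining \eqref{eqn:total} and \eqref{eqn:crude} proves Theorem~\ref{thm:all}(a).

The last bound in \eqref{eqn:crude} also holds for $k=0$. Hence $|R_I|\le\sqrt{\rme(k+1)}\,|\nabla\chi|$, and Lemma~\ref{lem:flux} gives
\begin{equation}
\big|A_{k+1}(\chi)-(n-k)A_k(\chi)\big|\le\sqrt{\rme(k+1)}\ \mathrm{Lip}(\chi)\,D_k. \label{eqn:lip}
\end{equation}
Mollification does not increase the Lipschitz constant, so \eqref{eqn:lip} holds for every periodic Lipschitz function $\chi$.

\subsection{A Set Of Small Density}

The bound \eqref{eqn:crude} is attained when the centers form a regular simplex with centroid $y$. Any two of them then make an obtuse angle at $y$. The next lemma, proved in Appendix~\ref{app:far}, shows that few points see such a pair when $\theta$ is not exponentially large.

\begin{lemma}\label{lem:far}
Let $n\ge2$, $0<\eps<1$ and $r>0$. Let $(x_i)$ be a periodic family with $\theta/\omega_n$ points per unit volume. Let $B$ be the set of all $y$ for which there are $i,j$ with
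\begin{equation}
|y-x_i|\le r,\qquad|y-x_j|\le r,\qquad|x_i-x_j|^2\ge2(1+\eps)r^2.
\end{equation}
Then the fraction of space occupied by $B$ is at most $2\sqrt n\,\theta r^n(1-\eps^2)^{n/4}$.
\end{lemma}

The lemma is a statement about volume, and the junctions have volume zero. The weights in the flux identity allow us to pass from one to the other.

\subsection{Evaluating The Flux Away From This Set}

Fix $\eps\in(0,1)$, and put $\delta:=\eps^2/8$ and $r:=1+\delta$. Let $K$ be the set of points that lie within distance $1$ of two centers $x_i,x_j$ with $|x_i-x_j|^2\ge2(1+\eps)r^2$. Define
\begin{equation}
\chi(y):=\min\big\{1,\ \mathrm{dist}(y,K)/\delta\big\},
\end{equation}
with $\chi:=1$ if $K$ is empty. Then $\mathrm{Lip}(\chi)\le1/\delta$, and $\chi=1$ outside the set $B$ of Lemma~\ref{lem:far}. Since $r^n(1-\eps^2)^{n/4}\le\rme^{-n\eps^2/8}$, we have
\begin{equation}
A_0(\chi)\ge1-2\sqrt n\,\theta\,\rme^{-n\eps^2/8}.
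\end{equation}
Applying \eqref{eqn:lip} $k$ times yields
\begin{equation}
A_k(\chi)\ge(n)_k\Big(1-2\sqrt n\,\theta\,\rme^{-n\eps^2/8}\Big)-\frac1\delta\sum_{j=0}^{k-1}\sqrt{\rme(j+1)}\ n^{k-1-j}D_j. \label{eqn:lower}
\end{equation}

On the other hand, suppose that $y\in F_I$ and $\chi(y)>0$. Then $y\notin K$, so all the squared distances between the centers $x_i$, $i\in I$, are less than $2(1+\eps)r^2$. By \eqref{eqn:volume},
\begin{equation}
A_k(\chi)\le\sqrt{k+1}\,\big((1+\eps)r^2\big)^{k/2}D_k. \label{eqn:upper}
\end{equation}

Under the hypotheses of Theorem~\ref{thm:round}(a), the right-hand side of \eqref{eqn:lower} is $(1-o(1))\,n^k$. Therefore
\begin{equation}
\liminf_{n\to\infty}\frac{\sqrt{k+1}\,D_k}{n^k}\ge\big((1+\eps)r^2\big)^{-k/2}.
\end{equation}
Letting $\eps\to0$ proves Theorem~\ref{thm:round}(a).

\subsection{Random Choice Of The Sites}

Consider a stationary Poisson process in $\bbR^n$ with intensity $\lambda/\omega_n$. By~\cite[Theorem~10.2.4]{SW}, the mean $(n-j)$-volume density of the $(n-j)$-dimensional faces of its Voronoi tessellation is
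\begin{equation}
\rvP_j=\lambda^{j/n}\,\frac{2^{j+1}}{n\,(j+1)!}\cdot\frac{\Gamma\big(\frac{N+1}2\big)}{\Gamma\big(\frac N2\big)}\cdot\frac{\Gamma\big(1+\frac n2\big)^{j+1}\,\Gamma\big(j+1-\frac jn\big)}{\Gamma\big(\frac{n+1}2\big)^j\,\Gamma\big(\frac{n-j+1}2\big)},\qquad N:=n(j+1)-j.
\end{equation}
We use the bound $\Gamma(x+\frac12)\le\sqrt x\,\Gamma(x)$ once with $x=N/2$, and $2j+1$ times with $x\le(n+1)/2$. By convexity, we also have $\Gamma(j+1-j/n)\le j!$. This gives
\begin{equation}
\rvP_j\le\lambda^{j/n}\sqrt{1+\frac1n}\ \frac{(n+1)^j}{\sqrt{j+1}},\qquad1\le j\le n. \label{eqn:miles}
\end{equation}

Set $\lambda:=n^2$. Draw a Poisson process of intensity $\lambda/\omega_n$ on the torus $\bbR^n/3\bbZ^n$, and extend it periodically. Let $\mathcal G$ be the event that the unit balls about the sites cover space and that $\theta\le2n^2$.

We claim that $\Pr(\mathcal G)\to1$. Take a cubic grid in the torus with $\lceil3n^{3/2}\rceil^n$ points. Every point of the torus is within $1/(2n)$ of the grid. A ball of radius $1-1/(2n)$ contains on average at least $\lambda/2$ sites. So the unit balls fail to cover with probability at most
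\begin{equation}
\lceil3n^{3/2}\rceil^n\,\rme^{-n^2/2}\to0.
\end{equation}
The mean number of sites in the torus tends to infinity, so Chebyshev's inequality gives $\Pr(\theta>2n^2)\to0$. This proves the claim.

A ball of radius $5/4$ embeds in the torus. Within such a ball, the sites have the same law as those of the stationary process. This has two consequences. First, on $\mathcal G$ the nearest sites of every point are almost surely affinely independent, so we obtain a Voronoi foam of radius one. Second, consider the set of points that have at least $j+1$ nearest sites, at distance at most $1$. Its part in a ball of radius $1/4$ is determined by the sites in the concentric ball of radius $5/4$. Its mean $(n-j)$-volume density is therefore at most $\rvP_j$. On $\mathcal G$, this set is the whole junction set of codimension $j$. Hence $\bbE[D_j\mid\mathcal G]\le\rvP_j/\Pr(\mathcal G)$.

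It follows that for any weights $a_1,\ldots,a_n\ge0$, there is a Voronoi foam of radius one with $\theta\le2n^2$ and
\begin{equation}
\sum_{j=1}^na_jD_j\le(1+o(1))\sum_{j=1}^na_j\,n^{2j/n}\,\frac{(n+1)^j}{\sqrt{j+1}}, \label{eqn:construct}
\end{equation}
where the $o(1)$ term does not depend on the weights.

\subsection{Putting The Bounds Together}

Fix $k$. In \eqref{eqn:construct}, take $a_j=\sqrt{j+1}/n^j$ for $j\le k$ and $a_j=0$ for $j>k$. We obtain nearly round foams with
\begin{equation}
\sum_{j=1}^k\frac{\sqrt{j+1}\,D_j}{n^j}\le k+o(1).
\end{equation}
In particular, $D_j=O(n^j)$ for $j\le k$. By Theorem~\ref{thm:round}(a), each summand is at least $1-o(1)$, so each summand tends to $1$. This proves Theorem~\ref{thm:round}(b), and with it the upper bound in \eqref{eqn:energy}. Any sequence of nearly minimizing foams in \eqref{eqn:energy} then has $D_j=O(n^j)$ for $j\le k$. So Theorem~\ref{thm:round}(a) applies to each of its terms and gives the lower bound. This completes the proof of Theorem~\ref{thm:round}.

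Finally, let $k=o(\sqrt n)$. Then $(n)_k$ and $n^{2k/n}(n+1)^k$ are both $(1+o(1))\,n^k$. Writing $j/(j+1)=1-1/(j+1)$ in \eqref{eqn:alpha}, we find that
\begin{equation}
\alpha_{n,k}\ge\frac{(n+1-k)(n+2-k)}{(n+1)(n+2)}-\frac{2\log(n+1)}{n+2}\ge1-\frac{2k+2\log(n+1)}{n+1}.
\end{equation}
Hence $\alpha_{n,k}^{k/2}\ge1-o(1)$. The lower bounds in Theorem~\ref{thm:all}(c) now follow from \eqref{eqn:all} and \eqref{eqn:vor}. The upper bounds follow from \eqref{eqn:construct} with a single nonzero weight, since the foams constructed there have $\rvM\le1$.\qed

\appendices
\numberwithin{equation}{section}

\section{The Voronoi Setting: Proof of Theorem~\ref{thm:all}(b)}\label{app:vor}

In a Voronoi foam, $\nabla f_j-\nabla f_i=2(x_j-x_i)$. Therefore $\nu_I=\xi_I/|\xi_I|$, and the flux density $\langle\nu_I,\xi_I\rangle=|\xi_I|$ is positive. By \eqref{eqn:total},
\begin{equation}
\bbE_k[\chi]:=\frac1{(n)_k}\psum_{|I|=k+1}|\xi_I|\int_{F_I}\chi_I
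\end{equation}
is an expectation with respect to a probability measure on pairs $(I,y)$.

For each nonempty $F_I$, let $z_I$ and $r_I$ be the circumcenter and circumradius of the simplex with vertices $x_i$, $i\in I$. Let $L_I$ be its mean squared edge length. The face $F_I$ lies in the affine subspace through $z_I$ that is orthogonal to the simplex. It follows that
\begin{equation}
R_I=|\xi_I|\,\langle y-z_I,\nabla\chi_I\rangle\quad\text{on }F_I,\qquad\langle\nu_J,\xi_J^j\rangle=w_j|\xi_J|\quad\text{on }F_J,
\end{equation}
where $(w_j)_{j\in J}$ are the barycentric coordinates of $z_J$. These coordinates sum to one, but some may be negative. Dividing \eqref{eqn:flux} by $(n)_{k+1}$ gives
\begin{equation}
\bbE_k\bigg[\chi_I+\frac{\langle y-z_I,\nabla\chi_I\rangle}{n-k}\bigg]=\bbE_{k+1}\bigg[\sum_{j\in J}w_j\,\chi_{J\setminus\{j\}}\bigg]. \label{eqn:vorflux}
\end{equation}
We apply this identity with two choices of weight.

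First let $\chi_I$ be the mean of $|y-x_i|^2$ over $i\in I$. On $F_I$ this is the squared distance $s(y)$ to the nearest site, and
\begin{equation}
\langle y-z_I,\nabla\chi_I\rangle=2|y-z_I|^2=2\big(s(y)-r_I^2\big).
\end{equation}
Put $s_k:=\bbE_k[s]$ and $\rho_k:=\bbE_k[r_I^2]$. Then \eqref{eqn:vorflux} becomes
\begin{equation}
(n-k+2)\,s_k=(n-k)\,s_{k+1}+2\rho_k. \label{eqn:rec}
\end{equation}
This also holds for $k=n$, with the first term on the right omitted, because then $F_I=\{z_I\}$. Multiply \eqref{eqn:rec} by $n-k+1$ and sum over $0\le k\le n$. The sum telescopes. Since $s_0=\rvM$ and $\rho_0=0$, we obtain
\begin{equation}
(n+1)(n+2)\,\rvM=2\sum_{j=1}^n(n+1-j)\,\rho_j. \label{eqn:mse}
\end{equation}

Next let $\chi_I$ be the constant $L_I$, and put $\ell_k:=\bbE_k[L_I]$ for $k\ge1$. We claim that
\begin{equation}
\ell_1\le\ell_2\le\cdots\le\ell_n. \label{eqn:mono}
\end{equation}
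Let $|J|=m+1$ with $m\ge2$, and let $S:=\binom{m+1}2L_J$ be the sum of the squared edge lengths. Since $\sum_jw_j(x_j-z_J)=0$, for each $b\in J$ we have $\sum_jw_j|x_j-x_b|^2=2r_J^2$. Moreover, \eqref{eqn:ball} gives $S\le(m+1)^2r_J^2$. Hence
\begin{align}
\sum_{j\in J}w_jL_{J\setminus\{j\}}
&=\binom m2^{-1}\sum_{j\in J}w_j\Big(S-\sum_{b\in J}|x_j-x_b|^2\Big)\\
&=\binom m2^{-1}\big(S-2(m+1)r_J^2\big)\\
&\le\binom m2^{-1}\,\frac{m-1}{m+1}\,S=L_J.
\end{align}
This calculation does not use the signs of the $w_j$. Substituting it into \eqref{eqn:vorflux} proves \eqref{eqn:mono}.

By \eqref{eqn:ball} and \eqref{eqn:mono}, we have $\rho_j\ge\frac{j}{2(j+1)}\ell_j\ge\frac j{2(j+1)}\ell_k$ for $j\ge k$. Dropping the terms with $j<k$ from \eqref{eqn:mse} now gives
\begin{equation}
\rvM\ge\alpha_{n,k}\,\frac{\ell_k}2. \label{eqn:edge}
\end{equation}
Finally,
\begin{equation}
D_k=(n)_k\,\bbE_k\big[|\xi_I|^{-1}\big]\ge\frac{(n)_k}{\sqrt{k+1}}\,\bbE_k\Big[\Big(\frac{L_I}2\Big)^{-k/2}\Big]\ge\frac{(n)_k}{\sqrt{k+1}}\Big(\frac{\ell_k}2\Big)^{-k/2},
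\end{equation}
where the first inequality is \eqref{eqn:volume} and the second is Jensen's. Together with \eqref{eqn:edge}, this proves \eqref{eqn:vor}.\qed

\section{Proof of Lemma~\ref{lem:far}}\label{app:far}

Rescaling space by $1/r$ replaces $\theta$ with $\theta r^n$, so we may assume that $r=1$. Put
\begin{equation}
t:=\frac n{1-\eps},\qquad\beta:=\frac n{1+\eps},\qquad\sigma^2:=\frac\eps n,
\end{equation}
so that $1+2t\sigma^2=t/\beta$. Let $Z$ be uniform on a fundamental domain of the period lattice. Let $Y:=Z+\sigma G$, where $G$ is an independent standard Gaussian vector. Then $Y$ is uniform modulo the lattice, and the fraction to be bounded is $\Pr(Y\in B)$. Define
\begin{equation}
u_i(z):=\exp\Big(-\frac\beta2|z-x_i|^2\Big),\qquad U(z):=\sum_iu_i(z).
\end{equation}

Consider two points $x_i,x_j$ with midpoint $m$, at a distance $d$ with $d^2\ge2(1+\eps)$. For every $y$ we have $|y-x_i|^2+|y-x_j|^2=2|y-m|^2+d^2/2$. So the intersection of the two unit balls lies in $\{|y-m|^2\le1-d^2/4\}$. The Chernoff bound gives
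\begin{align}
\Pr\big(|Y-x_i|\le1,\ |Y-x_j|\le1\,\big|\,Z=z\big)
&\le\rme^{t-td^2/4}\ \bbE\big[\rme^{-t|z+\sigma G-m|^2}\big]\\
&=\rme^{t-td^2/4}\Big(\frac\beta t\Big)^{n/2}\rme^{-\beta|z-m|^2}\\
&=\rme^{t-(t-\beta)d^2/4}\Big(\frac\beta t\Big)^{n/2}u_i(z)u_j(z)\\
&\le\rme^n\Big(\frac{1-\eps}{1+\eps}\Big)^{n/2}u_i(z)u_j(z).
\end{align}
The last step uses $(t-\beta)d^2/4\ge\eps n/(1-\eps)=t-n$.

Summing over all such pairs bounds $\Pr(Y\in B\mid Z=z)$ by $\rme^n\big(\frac{1-\eps}{1+\eps}\big)^{n/2}U(z)^2$. A probability is at most its own square root, so
\begin{equation}
\Pr(Y\in B\mid Z=z)\le\rme^{n/2}\Big(\frac{1-\eps}{1+\eps}\Big)^{n/4}U(z).
\end{equation}
This bound is linear in $U$. Its average therefore depends only on the density of the points, and not on their arrangement. Since $\bbE[U(Z)]=(\theta/\omega_n)(2\pi/\beta)^{n/2}$ and $\omega_n=\pi^{n/2}/\Gamma(1+n/2)$, we obtain
\begin{equation}
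\Pr(Y\in B)\le\theta\,(1-\eps^2)^{n/4}\ \Gamma\Big(1+\frac n2\Big)\Big(\frac{2\rme}n\Big)^{n/2}.
\end{equation}
Stirling's bound $\Gamma(1+x)\le\rme\sqrt x\,(x/\rme)^x$, valid for $x\ge1$, shows that the product of the last two factors is at most $\rme\sqrt{n/2}\le2\sqrt n$.\qed

\end{document}
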